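\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A short proof of analytic regularity]{A short proof of analytic
regularity for a Dirichlet--perimeter problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Jiang's theorem on volume-constrained minimizers
of Dirichlet energy plus perimeter: the function is locally Lipschitz, and the
free boundary is analytic outside a set of dimension at most $n-8$. The main
step writes a neighborhood of the zero phase as a union of its translates and
uses the submodularity of perimeter. No sign condition is needed.
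\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded connected open set $\Omega\subset\R^n$, $n\ge2$. A pair $(A,u)$
belongs to $\mathcal M_\Omega$ if $A\subset\Omega$ has finite perimeter,
$u\in H^1(\Omega)$, and $u$ vanishes almost everywhere on $A$. Its energy is
\[
E(A,u)=\int_\Omega|\nabla u|^2+P(A,\Omega),
\]
where $P(A,O)=\HH^{n-1}(\partial^*A\cap O)$ and $\partial^*A$ is the reduced
boundary. We call $(A,u)$ a \emph{local minimizer in its volume class} if
$E(A,u)\le E(F,v)$ whenever $(F,v)\in\mathcal M_\Omega$, $|F|=|A|$, and the
two pairs coincide outside a compact subset of $\Omega$.

The energy does not see null sets, so a statement about $\partial A$ requires
a choice of representative. As in \cite{J}, we take the open set
\[
A^*=\{x\in\Omega:\ |B_r(x)\setminus A|=0\text{ for some }r>0\}.
\]
For $u\ge0$, the following is the main theorem of \cite{J}.

\begin{theorem}\label{main}
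If $(A,u)$ is a local minimizer in its volume class, then $u$ is locally
Lipschitz in $\Omega$ and $|A\triangle A^*|=0$. With $A=A^*$, the set
$\partial^*A\cap\Omega$ is a real analytic hypersurface, and
\[
\HH^s\big((\partial A\setminus\partial^*A)\cap\Omega\big)=0
\qquad\text{for all }s>n-8 .
\]
In particular, there are no singular points when $n\le7$.
\end{theorem}

The central difficulty is the Lipschitz bound, which makes the classical theory
of almost minimal boundaries applicable. The proof in \cite{J} starts from the
H\"older estimate and the lower perimeter bound of Jiang and Lin \cite{JL}.
Following Athanasopoulos, Caffarelli, Kenig and Salsa \cite{ACKS}, it then
expands to second order at a contact point and estimates a harmonic replacement
in a thin lens. Jiang, Larsen and Silvestre \cite{JLS} later removed the sign
condition for $n\le7$.

The simplest earlier approach we know, and the closest to ours, is that of
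De~Philippis and Velichkov \cite{DV} for shape optimization problems, extended
to volume constraints with Lamboley and Pierre \cite{DLPV}. In our notation,
$A$ minimizes perimeter from one side, so the distance $d$ to $A$ satisfies
$\Delta d\le C$ and yields a barrier, whatever the sign of $u$. This use of $d$
goes back to Caffarelli and C\'ordoba \cite{CC}. In \cite{DV,DLPV} the
argument needs continuity of the solution up to the rough boundary, and the
curvature bound is proved in the viscosity sense by perturbing the set near a
contact point.

We keep the idea of the barrier and remove both of these steps. The set
$\{d<t\}$ is a union of translates of $A$, and one-sided minimality passes to
unions. The coarea formula then gives $\Delta d\le C$ in weak form, against
\emph{all} nonnegative, compactly supported $H^1$ functions vanishing a.e.\ on
$A$. These are also test functions for $u$, so the barrier comparison is a
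subtraction of two integral relations. No contact point, viscosity solution,
blow-up or preliminary continuity estimate enters the Lipschitz bound.
The stability of one-sided minimality is a standard consequence of
submodularity, see \cite[Section 4]{S} and \cite[Section 2]{CN}. We have not
seen it applied to translates to bound $\Delta d$.

Analyticity is referred in \cite{J} to a bootstrap argument. We pass from
$C^{1,1/2}$ to analytic by one application of the implicit function theorem.
This adapts the parameter trick of Angenent \cite{A}, in the localized form of
Escher, Pr\"uss and Simonett \cite{EPS}; see Koch, Leoni and Morini \cite{KLM}
for elliptic free boundary problems.

Besides basic facts on perimeter \cite{M} and harmonic functions, we use three
classical results: the regularity of almost minimal boundaries, Schauder theory
for the Laplacian, and the analytic implicit function theorem. Each is stated
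where it is needed. No result of \cite{J,JL,ACKS,JLS,DV,DLPV} is used.

Section \ref{prelim} relaxes the volume constraint and records two standard
consequences of minimality. Section \ref{lip} contains the Lipschitz bound, and
Section \ref{an} the regularity of the free boundary.

\section{Preliminaries}\label{prelim}

From now on $(A,u)$ is a local minimizer in its volume class. Comparison with
$(A,u+s\phi)$ gives
\begin{equation}\label{weak}
\int\nabla u\cdot\nabla\phi=0
\quad\text{if $\phi\in H^1(\Omega)$ has compact support and $\phi=0$ a.e.\ on $A$.}
\end{equation}
If $P(A,\Omega)=0$, then $A$ is null or has full measure, $u$ is harmonic, and
the theorem is clear. So we assume $P(A,\Omega)>0$. The first lemma is the
usual volume-fixing variation, due to Almgren; see \cite[Chapter 17]{M}.

\begin{lemma}\label{volume}
For each $x_0\in\Omega$ there are a ball $B\Subset\Omega$ centered at $x_0$
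and constants $\lambda\in\R$, $C>0$ such that
\begin{equation}\label{mult}
E(A,u)\le E(F,v)+\lambda m+Cm^2,\qquad m=|A|-|F|,
\end{equation}
for every $(F,v)\in\mathcal M_\Omega$ that coincides with $(A,u)$ outside $B$.
\end{lemma}

\begin{proof}
Since $n\ge2$, we have $P(A,\Omega\setminus\{x_0\})>0$. Hence some
$X\in C_c^\infty(\Omega\setminus\{x_0\};\R^n)$ satisfies $\int_A\dv X=1$. For
small $s$, the map $T_s=\mathrm{id}+sX$ is a diffeomorphism of $\Omega$. By
change of variables and the area formula, the functions
\[
a(s)=|T_sA|-|A|,\qquad e(s)=E(T_sA,u\circ T_s^{-1})-E(A,u)
\]
are smooth and vanish at $0$, and $a'(0)=1$. Thus
$e(a^{-1}(m))\le\lambda m+Cm^2$ on some interval $|m|\le m_0$. Choose $B$ with
$|B|\le m_0$ and $\overline B\cap\supp X=\emptyset$. For $s=a^{-1}(m)$, the
pair $(T_sF,v\circ T_s^{-1})$ has volume $|F|+a(s)=|A|$ and energy
$E(F,v)+e(s)$. Minimality gives \eqref{mult}.
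\end{proof}

Let $Z\subset\R^n$ be the support of the measure $\chi_A\,dx$, and put
$d=\dist(\cdot,Z)$. Then $Z$ is closed, $|A\setminus Z|=0$, and
\begin{equation}\label{ess}
d(x)<t\quad\Longleftrightarrow\quad|A\cap B_t(x)|>0 .
\end{equation}
By \eqref{weak}, $u$ is harmonic in $\Omega\setminus Z$. It therefore suffices
to work near a point $x_0\in Z\cap\Omega$. The dilation
\begin{equation}\label{scale}
(A,u)\longmapsto\big(r^{-1}(A-x_0),\ r^{-1/2}u(x_0+r\,\cdot)\big)
\end{equation}
multiplies both terms of the energy by $r^{1-n}$ and replaces $(\lambda,C)$ in
\eqref{mult} by $(r\lambda,r^{n+1}C)$. Taking $r$ small, we assume henceforth
that $0\in Z$, that $B_6\Subset\Omega$, and that both \eqref{mult} and
\begin{equation}\label{pen}
E(A,u)\le E(F,v)+\big||A|-|F|\big|
\end{equation}
hold for all pairs coinciding with $(A,u)$ outside $B_6$. A piece of $A$ can
be removed without changing $u$, so
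\begin{equation}\label{inward}
P(A,\Omega)\le P(A\setminus G,\Omega)+|G|
\qquad\text{for all measurable }G\subset A\cap B_6 .
\end{equation}

\begin{lemma}\label{basic}
The function $u$ is bounded in $B_3$ and vanishes a.e.\ on $Z\cap B_3$.
\end{lemma}

\begin{proof}
Let $0\le\eta\in C_c^\infty(\Omega)$. Taking
$\phi=\eta\min(u^+/\varepsilon,1)$ in \eqref{weak} and dropping a nonnegative
term gives $\int\min(u^+/\varepsilon,1)\nabla u\cdot\nabla\eta\le0$. Letting
$\varepsilon\to0$ shows that $u^+$ is subharmonic, hence locally bounded. The
same applies to $u^-$.

For the second claim we use De Giorgi's density argument. Let
$x\in Z\cap B_3$ and $\mu(r)=|A\cap B_r(x)|>0$. For a.e.\ $r<1$,
\eqref{inward} with $G=A\cap B_r(x)$ reads $P(A,B_r(x))\le\mu'+\mu$. With
$\omega=|B_1|$, the isoperimetric inequality gives
\[
n\omega^{1/n}\mu^{1-1/n}\le P(A,B_r(x))+\mu'\le2\mu'+\mu
\le2\mu'+\omega^{1/n}\mu^{1-1/n}.
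\]
So $(\mu^{1/n})'\ge\omega^{1/n}/4$, and $\mu(r)\ge4^{-n}|B_r|$. By the
Lebesgue density theorem, almost every point of $Z\cap B_3$ lies in $A$.
\end{proof}

\section{Lipschitz continuity of $u$}\label{lip}

We begin with the key inequality, a weak form of $\Delta d\le1$ off $Z$.

\begin{lemma}\label{key}
Let $\phi\in H^1(B_3)$ be nonnegative, compactly supported, and zero a.e.\ on
$Z$. Then
\[
\int\nabla d\cdot\nabla\phi\ge-\int\phi .
\]
\end{lemma}

\begin{proof}
For $F\subset B_3$ write $J(F)=P(F,B_3)-|F|$. Inclusions below are understood
up to null sets. For $t>0$ set
\[
N=B_3\cap\{d<t\},\qquad F_0=B_3\cap\{d+\phi<t\}\subset N .
\]
We claim that
\begin{equation}\label{levels}
P(N,B_3)\le P(F_0,B_3)+|N\setminus F_0| .
\end{equation}
We may assume $P(F_0,B_3)<\infty$. We may also assume $t<3$, since otherwise
$N=B_3$. Choose a dense sequence $(z_k)$ in $B_t$ and add the translates of
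$A$ one at a time:
\[
A_k=B_3\cap(A+z_k)\subset N,\qquad F_k=F_{k-1}\cup A_k .
\]
The set $A_k\setminus F_{k-1}$ lies in
$N\setminus F_0\subset\supp\phi\Subset B_3$. Applying \eqref{inward} to its
translate by $-z_k$ gives $J(A_k)\le J(A_k\cap F_{k-1})$. On the other hand,
the submodularity of perimeter says that
\[
J(A_k\cup F_{k-1})+J(A_k\cap F_{k-1})\le J(A_k)+J(F_{k-1}).
\]
Hence $J(F_k)\le J(F_{k-1})\le\dots\le J(F_0)$.

The sets $F_k$ exhaust $N$. Indeed, let $R=N\setminus\bigcup_kF_k$. The
continuous function $z\mapsto|R\cap(A+z)|$ vanishes at each $z_k$, so
\[
0=\int_{B_t}|R\cap(A+z)|\,dz=\int_R|A\cap B_t(x)|\,dx ,
\]
and $|R|=0$ by \eqref{ess}. Lower semicontinuity of perimeter now gives
$J(N)\le J(F_0)$, which is \eqref{levels}.

Apply \eqref{levels} to $\varepsilon\phi$ and integrate in $t$. By the coarea
formula,
\[
\int_{B_3}|\nabla d|\le\int_{B_3}|\nabla d+\varepsilon\nabla\phi|
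+\varepsilon\int\phi .
\]
Almost everywhere on $Z$ both gradients vanish. Almost everywhere off $Z$ we
have $|\nabla d|=1$, and thus
$|\nabla d+\varepsilon\nabla\phi|\le|\nabla d|
+\varepsilon\nabla d\cdot\nabla\phi+\frac12\varepsilon^2|\nabla\phi|^2$.
Insert this, divide by $\varepsilon$, and let $\varepsilon\to0$.
\end{proof}

Linear growth away from $Z$ follows by comparison with an explicit function
of $d$. Put $M=\|u\|_{L^\infty(B_3)}$.

\begin{lemma}\label{growth}
For every $y\in B_2\setminus Z$ we have $|u(y)|\le2(n+1)M\,d(y)$.
\end{lemma}

\begin{proof}
Let $h(s)=2(1-e^{-(n+1)s})$, and define in $B_3$
\[
w(x)=M\big(h(d(x))+|x-y|^2\big),\qquad\phi=(u-w)^+ .
\]
Then $\phi$ vanishes a.e.\ outside $B_1(y)\Subset B_3$, and a.e.\ on $Z$ by
Lemma \ref{basic}. Where $\phi>0$ we have $h(d)<1$, and so
\[
-(h'+h'')(d)=n(n+1)\big(2-h(d)\big)\ge2n .
\]
Lemma \ref{key}, applied to $h'(d)\phi$, gives
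\[
\int\nabla(h(d))\cdot\nabla\phi
=\int\nabla d\cdot\nabla\big(h'(d)\phi\big)-\int h''(d)\phi
\ge-\int(h'+h'')(d)\,\phi\ge2n\int\phi .
\]
Since $\Delta|x-y|^2=2n$, it follows that $\int\nabla w\cdot\nabla\phi\ge0$.
Subtracting this from \eqref{weak}, we get
$\int|\nabla\phi|^2=\int\nabla(u-w)\cdot\nabla\phi\le0$. Thus $u\le w$ a.e.
Both functions are continuous near $y$, so
$u(y)\le Mh(d(y))\le2(n+1)M\,d(y)$. The same argument applies to $-u$.
\end{proof}

\begin{theorem}\label{lipthm}
The function $u$ is Lipschitz in $B_1$ with constant $L=4n(n+1)M$.
\end{theorem}

\begin{proof}
Let $x\in B_1\setminus Z$ and $\rho=d(x)<1$. In
$B_\rho(x)\subset B_2\setminus Z$, the function $u$ is harmonic and $d\le2\rho$.
Hence $|\nabla u(x)|\le\frac n\rho\sup_{B_\rho(x)}|u|\le L$ by Lemma
\ref{growth}. Almost everywhere on $Z\cap B_1$ we have $u=0$, and so
$\nabla u=0$. As $u\in H^1(B_1)$, this proves the theorem.
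\end{proof}

\section{Analyticity of the reduced boundary}\label{an}

The Dirichlet energy is now a lower order perturbation of the perimeter.

\begin{lemma}\label{almost}
There is a constant $C$ such that
\begin{equation}\label{am}
P(A,B_r(x))\le P(F,B_r(x))+Cr^n
\end{equation}
whenever $A\triangle F\Subset B_r(x)\subset B_{1/2}$.
\end{lemma}

\begin{proof}
If $B_r(x)$ misses $Z$, the left side is zero. Otherwise $|u|\le3Lr$ in
$B_{2r}(x)\subset B_1$, by Lemmas \ref{basic} and \ref{growth}. The function
$v(y)=u(y)\min\{1,(|y-x|/r-1)^+\}$ vanishes in $B_r(x)$, equals $u$ outside
$B_{2r}(x)$, and satisfies $|\nabla v|\le4L$ in $B_{2r}(x)$. Now use
\eqref{pen} for $(F,v)$.
\end{proof}

Let $\Gamma$ be the set of $x\in\Omega$ with $0<|A\cap B_r(x)|<|B_r|$ for all
$r>0$. As in \cite{J}, we appeal to the regularity theory of almost minimal
boundaries, here in Tamanini's form \cite{T1,T2}.

\begin{theorem}\label{tam}
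Let $A$ be any set of finite perimeter in an open set $O\subset\Omega$, and
suppose \eqref{am} holds whenever $A\triangle F\Subset B_r(x)\Subset O$. Then
near each point of $\partial^*A\cap O$, the set $A$ agrees a.e., after a
rotation, with the subgraph of a $C^{1,1/2}$ function. Moreover,
$\HH^s(O\cap\Gamma\setminus\partial^*A)=0$ for all $s>n-8$.
\end{theorem}

This applies near every point of $\Gamma\subset Z$. In particular
$|\Gamma|=0$. The set $\Omega\setminus\Gamma$ is the disjoint union of the open
sets $A^*$ and $\Omega\setminus Z$. It follows that $|A\triangle A^*|=0$, and
then that $\partial A^*\cap\Omega=\Gamma$. Only the analyticity in Theorem
\ref{main} remains to be proved.

We use two facts from Schauder theory
\cite[Theorems 8.33, 8.34 and Corollary 8.36]{GT}.
\begin{itemize}
\item[(S1)] A harmonic $H^1$ function with zero trace on a $C^{1,1/2}$ portion
of the boundary is locally $C^{1,1/2}$ up to that portion.
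\item[(S2)] Let $W$ be a smooth bounded domain, and let $X(W)$ be the space of
functions in $C^{1,1/2}(\overline W)$ vanishing on $\partial W$. For a vector
field $Y$ and a function $k$ of class $C^{0,1/2}(\overline W)$, the equation
$\Delta v=\dv Y+k$ has a unique weak solution $v\in X(W)$, and the linear map
$(Y,k)\mapsto v$ is bounded.
\end{itemize}

Take $x_0\in\partial^*A\cap\Omega$ as the origin. Write $x=(x',x_n)$, let
$B_r'$ denote balls in $\R^{n-1}$, and put $Q=B_3'\times(-3,3)$. After a
rotation and a dilation \eqref{scale},
\[
A\cap Q=Q\cap\{x_n<f(x')\},\qquad f(0)=0,\quad\nabla f(0)=0 .
\]
The function $u$ is harmonic in $Q^+=Q\cap\{x_n>f(x')\}$ and vanishes on the
graph. By (S1) we may assume $u\in C^{1,1/2}(\overline{Q^+})$. Below,
$\nabla u$ on the graph is the limit from $Q^+$. A further dilation by $r$
makes
\[
\delta=|\lambda|+\|f\|_{C^{1,1/2}(B_3')}+\|u\|_{C^{1,1/2}(Q^+)}
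\]
of size $O(r^{1/2})$, so $\delta$ may be taken as small as we wish.

\begin{lemma}\label{EL}
In the weak sense in $B_1'$,
\begin{equation}\label{el}
\dv\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}=|\nabla u(x',f(x'))|^2-\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Given $\psi\in C_c^\infty(B_1')$, choose $\varphi\in C_c^\infty(Q)$ equal to
$\psi(x')$ near the graph. The map $T_s=\mathrm{id}+s\varphi e_n$ replaces $f$
by $f+s\psi$ and increases $|A|$ by $s\int\psi$. Using \eqref{mult} for both
signs of $s$, and then changing variables, we find
\[
\lambda\int\psi=\frac d{ds}\Big|_{s=0}E(T_sA,u\circ T_s^{-1})
=\int_{B_1'}\frac{\nabla f\cdot\nabla\psi}{\sqrt{1+|\nabla f|^2}}
+\int_{Q^+}Y\cdot\nabla\varphi ,
\]
where $Y=|\nabla u|^2e_n-2\,\partial_nu\,\nabla u$. This field is divergence
free in $Q^+$ and continuous up to the graph. On the graph
$\nabla u=\partial_nu\,(-\nabla f,1)$, so $Y\cdot(\nabla f,-1)=|\nabla u|^2$.
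By the divergence theorem, the last integral equals
$\int_{B_1'}\psi\,|\nabla u(x',f(x'))|^2\,dx'$.
\end{proof}

\begin{theorem}\label{analytic}
The function $f$ is real analytic near $0$.
\end{theorem}

\begin{proof}
We translate the solution horizontally by $t\in\R^{n-1}$ near the origin, and
show that the result depends analytically on $t$.

\emph{The translated solution.} Fix a smooth convex domain $W$ with
$B_1^+\subset W\subset B_2^+$, where $B_r^+=B_r\cap\{x_n>0\}$. Fix also
$\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$. For $g\in X(B_1')$ set
\[
\theta(x')=x'+\zeta(2x',0)\,t,\qquad
\Psi(x)=\big(x'+\zeta(2x)\,t,\ x_n+f(x')+\zeta(x)g(x')\big).
\]
Let $|t|$ and $\delta$ be small, and take $g=g_t:=f\circ\theta-f$. Then
$\theta$ is a diffeomorphism of $B_1'$. The map $\Psi=(\Psi',\Psi_n)$ is
$C^1$-close to the identity on $B_2$, so it is a diffeomorphism onto its image.
As $g_t$ is supported in $B_{1/2}'$, we have
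$\Psi(\cdot,0)=(\theta,f\circ\theta)$. Thus $\Psi_n-f(\Psi')$ vanishes for
$x_n=0$. It also increases with $x_n$, so $\Psi(W)\subset Q^+$. Define on $W$
\[
U(x)=u(x',x_n+f(x')),\qquad V_t=u\circ\Psi-U .
\]
Both terms of $V_t$ vanish for $x_n=0$, and they agree outside $B_1$. Hence
$(g_t,V_t)$ belongs to $X:=X(B_1')\times X(W)$. By the chain rule, the
$C^{1,1/2}$ norms of $U$, $g_t$ and $V_t$ are at most $C\delta$, with $C$
independent of $t$ and $\delta$.

\emph{Its equations.} Put
\[
p=(D\theta)^{-T}\nabla(f+g),\qquad q=(D\Psi)^{-T}\nabla(U+V).
\]
For $(g,V)=(g_t,V_t)$ these are $(\nabla f)\circ\theta$ and
$(\nabla u)\circ\Psi$. Changing variables in the weak forms of \eqref{el} and
of $\Delta u=0$, we see that $(g_t,V_t)$ solves
\begin{equation}\label{system}
\begin{aligned}
\dv\Big(\det D\theta\,\frac{(D\theta)^{-1}p}{\sqrt{1+|p|^2}}\Big)
+\det D\theta\,\big(\lambda-|q(\cdot,0)|^2\big)&=0&&\text{in }B_1',\\
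\dv\big(\det D\Psi\,(D\Psi)^{-1}q\big)&=0&&\text{in }W.
\end{aligned}
\end{equation}

\emph{Dependence on $t$.} Now regard $\xi=(g,V)\in X$ and
\[
\pi=(t,\lambda,f,U)\in\R^{n-1}\times\R\times
C^{1,1/2}(\overline{B_3'})\times C^{1,1/2}(\overline W)
\]
as independent small variables. Let $\mathcal N(\pi,\xi)\in X$ be obtained by
applying the inverse Laplacians of (S2) to the two left sides of
\eqref{system}. The two vector fields and the scalar term in \eqref{system}
are power series, convergent near zero, in $\lambda$ and the entries of
\[
D\theta-I,\qquad D\Psi-I,\qquad\nabla(f+g),\qquad\nabla(U+V),
\]
restricted to $x_n=0$ in the first equation. These entries are bounded linear
functions of $(\pi,\xi)$ with values in the Banach algebras $C^{0,1/2}$.
Therefore $\mathcal N$ is analytic near $(0,0)$. For $\pi=0$, the left sides of
\eqref{system} are $\Delta g$ and $\Delta V$, plus terms of degree at least two
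in $\xi$. So $\mathcal N(0,0)=0$ and $D_\xi\mathcal N(0,0)$ is the identity.

Under these conditions the analytic implicit function theorem
\cite[Section 15]{D} provides $\varepsilon>0$ and an analytic map $S$ on
$\{\|\pi\|<\varepsilon\}$ such that every zero of $\mathcal N$ with
$\|\pi\|,\|\xi\|<\varepsilon$ satisfies $\xi=S(\pi)$. The number $\varepsilon$
depends only on $n$, $W$ and $\zeta$. Returning to our minimizer, with $\delta$
small enough, we obtain $(g_t,V_t)=S(t,\lambda,f,U)$ for all small $t$. Since
$\theta(0)=t$ and $f(0)=0$, the function $f(t)=g_t(0)$ is analytic in $t$.
\end{proof}

As $x_0\in\partial^*A\cap\Omega$ was arbitrary, Theorem \ref{main} is proved.

\end{document}
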